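# Chromatic roots of graphs of maximum degree Δ have modulus less than 2.8Δ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every complex zero of the chromatic polynomial of a graph of maximum degree at most $\Delta\ge2$ satisfies $|q|<2.8\Delta-1.8$. The best previous bound was $4.25\Delta$, due to Bencs and Regts. Our bound also holds for the antiferromagnetic Potts model with arbitrary couplings, and one vertex may have unbounded degree. The proof uses no cluster expansion and no enumeration of trees. It runs a recursion for conditional marginals, at complex $q$, in a Banach algebra of functions of set partitions.

## 1. Introduction

Let $P_G(q)$ be the chromatic polynomial of a finite simple graph $G=(V,E)$ of maximum degree $\Delta$.

### Previous results

Sokal [11] proved that all complex zeros of $P_G$ satisfy $|q|\le K\Delta$ with $K=7.97$; see also Borgs [2]. The constant was then lowered to

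- $6.91$ by Fernández and Procacci [3],
- $5.94$ by Jenssen, Patel and Regts [8], with refinements for fixed $\Delta$ in [4],
- $4.25$ by Bencs and Regts [1].

To our knowledge the last is the best bound known. Smaller constants are known for special classes. Bencs and Regts obtain $3.60$ for graphs of sufficiently large girth and $3.81$ for claw-free graphs. Fialho and Procacci [5] obtain constants between $3$ and $3.81$ for subclasses of claw-free graphs. In the other direction, complete bipartite graphs show that $K$ cannot be below $1.59$ (see [1, §1]).

### New results

For edge weights $\theta=(\theta_e)\in[0,1]^E$, put
$$P_G(q;\theta)=\sum_{A\subseteq E}q^{k(A)}\prod_{e\in A}(-\theta_e),$$
where $k(A)$ is the number of components of $(V,A)$. This is the partition function of the antiferromagnetic Potts model. It equals $P_G(q)$ when every $\theta_e=1$.

**Theorem 1.** Let $\Delta\ge2$, and let $G$ be a finite simple graph in which all vertices, except possibly one, have degree at most $\Delta$. Let $\theta\in[0,1]^E$. Then $P_G(q;\theta)\neq0$ for all complex $q$ with
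$$|q|\ \ge\ 1+\tfrac{14}{5}(\Delta-1)\ =\ 2.8\Delta-1.8 .$$
For $\Delta=3,4,5$ the right-hand side can be replaced by $5.1$, $8$ and $11$ respectively. In particular, these bounds hold for the chromatic polynomial.

The table compares the radii of the discs containing all chromatic zeros.

| $\Delta$ | 3 | 4 | 5 | 6 | 20 | general |
|---|---|---|---|---|---|---|
| Bencs–Regts [1] | 6.963 | 11.264 | 15.535 | 19.788 | 79.3 | $4.25\Delta$ |
| Theorem 1 | 5.1 | 8 | 11 | 15 | 54.2 | $2.8\Delta-1.8$ |

Theorem 1 also improves the large-girth and claw-free bounds quoted above, without any structural assumption. We do not claim that $2.8$ is optimal.

We deduce Theorem 1 from a numerical criterion. Fix real parameters
$$R>M\ge2,\qquad 0<\kappa\le1,$$
and set
$$s=\frac1{R-1},\qquad \tau=\frac{\kappa}{R},\qquad X=1+(M-1)s,\qquad Y=1+\tau .$$
For integers $n,b\ge0$ define
$$\varepsilon(n,b)=\frac M\kappa\sum_{i=1}^n s(1+s)^{n-i}\bigl(X^{i-1}-1\bigr)+\frac{X^n(Y^b-1)}{\kappa},
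\qquad
\Lambda(n,b)=\frac{X^nY^b}{M}+\varepsilon(n,b).$$

**Theorem 2.** Suppose that
$$\Lambda(n,b)\le1\quad\text{whenever } n+b\le\Delta-1. \tag{C}$$
Then $P_G(q;\theta)\ne0$ for all $|q|\ge R$ and all $G,\theta$ as in Theorem 1.

### The method

For a positive integer $q$, one can study a random colouring through the probability that a vertex receives a given colour, conditioned on the colours of some boundary vertices. These marginals satisfy telescoping recursions, as in the work of Weitz [12] and Gamarnik and Katz [6]. Liu, Sinclair and Srivastava [9] used such recursions to prove zero-freeness in the edge weight at integer $q$.

A marginal depends only on which of the colours involved are equal. It is therefore a function of a set partition, and in this form it makes sense for complex $q$. Such functions form the Möbius algebra of the partition lattice [7, 10]. We give this algebra a norm under which multiplication, identification of two variables, and averaging over "$q$ colours" are all bounded independently of the number of variables.

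Like Bencs and Regts [1], we add edges one at a time. The denominator of the recursion is expanded according to the first violated edge, as in Whitney's broken-circuit argument [13]. Because marginals sum to one, the first-order error coming from the uncoloured neighbours then cancels.

Throughout Sections 2 and 3 we fix $q\in\mathbb C$ with $|q|\ge R$ and write $z=1/q$.

## 2. A Banach algebra of colour patterns

For a finite set $S$, let $\mathcal A(S)$ be the algebra, under pointwise operations, of those functions $f:\mathbb N^S\to\mathbb C$ for which $f(x)$ depends only on the partition of $S$ into the colour classes of $x$. If $|S|\le1$, then $\mathcal A(S)=\mathbb C$. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$.

For a partition $\sigma$ of $S$, let $\delta_\sigma(x)$ be $1$ if $x$ is constant on every block of $\sigma$, and $0$ otherwise. Let $\delta_{ab}$ be the indicator of $x_a=x_b$. By triangularity with respect to refinement, the $\delta_\sigma$ form a basis of $\mathcal A(S)$. They satisfy $\delta_\pi\delta_\sigma=\delta_{\pi\vee\sigma}$, where $\pi\vee\sigma$ is the finest common coarsening. The rank $\operatorname{rk}\sigma$ is $|S|$ minus the number of blocks of $\sigma$.

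For $f=\sum_\sigma f_\sigma\delta_\sigma$ and a partition $\pi$ of $S$, define
$$[f]=\sum_\sigma|f_\sigma|\,\tau^{\operatorname{rk}\sigma},\qquad
\|f\|_\pi=\tau^{-\operatorname{rk}\pi}\,[\delta_\pi f],\qquad
\|f\|=\max_\pi\|f\|_\pi .$$
Each $\|f\|_\pi$ is a seminorm that depends only on $\delta_\pi f$, and $\|1\|_\pi=1$. Taking $\pi$ to be the partition into singletons gives $\|f\|\ge[f]$, so $\|\cdot\|$ is a norm.

**Lemma 3 (products).** We have $\|fg\|_\pi\le\|f\|_\pi\|g\|$, and hence $\|fg\|\le\|f\|\,\|g\|$. If $\|f-1\|\le\varepsilon<1$, then $f$ is invertible and $\|f^{-1}\|\le1/(1-\varepsilon)$.

*Proof.* For any $h=\sum h_\sigma\delta_\sigma$ we have $[hg]\le\sum_\sigma|h_\sigma|\,[\delta_\sigma g]\le[h]\,\|g\|$. Take $h=\delta_\pi f$. The last assertion follows from the geometric series. ∎

A map $\varphi:S\to T$ induces an algebra homomorphism $\varphi_*:\mathcal A(S)\to\mathcal A(T)$, given by $(\varphi_*f)(x)=f(x\circ\varphi)$. We use two cases.

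- If $S\subseteq T$, we regard $f\in\mathcal A(S)$ as an element of $\mathcal A(T)$ that ignores the extra variables.
- If $f\in\mathcal A(S+v)$ and $a\in S$, we write $f|_{v=a}\in\mathcal A(S)$ for the result of substituting $x_a$ for $x_v$.

**Lemma 4 (substitution).** $\|\varphi_*f\|\le\|f\|$.

*Proof.* Let $\pi$ be a partition of $T$, and let $\pi'$ be the partition of $S$ into the nonempty preimages of the blocks of $\pi$. If $\delta_\pi(x)=1$, then $\delta_{\pi'}(x\circ\varphi)=1$. Hence $\delta_\pi\,\varphi_*f=\delta_\pi\,\varphi_*(\delta_{\pi'}f)$.

Every $\sigma$ occurring in the expansion of $\delta_{\pi'}f$ arises by merging blocks of $\pi'$. For such $\sigma$ we have $\delta_\pi\,\varphi_*\delta_\sigma=\delta_{\bar\sigma}$, where $\bar\sigma$ arises by merging the corresponding blocks of $\pi$. Thus $\operatorname{rk}\bar\sigma-\operatorname{rk}\pi=\operatorname{rk}\sigma-\operatorname{rk}\pi'$. It follows that $\|\varphi_*f\|_\pi\le\|f\|_{\pi'}$. ∎

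For $v\notin S$, define a linear map $\mathbb E_v:\mathcal A(S+v)\to\mathcal A(S)$ by
$$\mathbb E_v\delta_\sigma=\begin{cases}\delta_{\sigma-v}&\text{if $\{v\}$ is a block of }\sigma,\\ z\,\delta_{\sigma-v}&\text{otherwise,}\end{cases}$$
where $\sigma-v$ is the restriction of $\sigma$ to $S$. The maps $\mathbb E_v$ commute with each other and with the addition of extra variables. For $h\in\mathcal A(S)$ and $a\in S$ they satisfy
$$\mathbb E_v1=1,\qquad \mathbb E_v(hf)=h\,\mathbb E_vf,\qquad \mathbb E_v(\delta_{va}f)=z\,f|_{v=a}. \tag{1}$$

To see all this, note that if $q$ is a large integer, then $\mathbb E_v$ acts on colourings with colours $1,\dots,q$ as the ordinary average over $x_v$. The statements are then clear. On basis elements they are polynomial identities in $z$, so they hold for every $z$.

We write $\mathbb E_U=\prod_{v\in U}\mathbb E_v$.

**Lemma 5 (averaging).** $\|\mathbb E_vf\|\le\|f\|/\kappa$.

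*Proof.* In the first case of the definition of $\mathbb E_v$ the rank is unchanged. In the second it drops by one. Therefore $[\mathbb E_vh]\le\max(1,|z|/\tau)\,[h]\le[h]/\kappa$ for every $h$.

Let $\pi$ be a partition of $S$, and let $\pi^+$ be $\pi$ with the block $\{v\}$ added. The two have the same rank, and $\delta_\pi\mathbb E_vf=\mathbb E_v(\delta_{\pi^+}f)$ by (1). Hence $\|\mathbb E_vf\|_\pi\le\|f\|_{\pi^+}/\kappa$. ∎

**Lemma 6 (boundary factors).** Let $a_1,\dots,a_b\in S$, not necessarily distinct, and let $\eta_1,\dots,\eta_b\in[0,1]$. Put
$$\chi=\prod_{j=1}^b(1-\eta_j\delta_{va_j})\in\mathcal A(S+v).$$
For each partition $\pi$ of $S+v$ there are $\lambda\in[0,1]$ and $\tilde\chi\in\mathcal A(S+v)$ such that
$$\delta_\pi\chi=\lambda\,\delta_\pi\tilde\chi\qquad\text{and}\qquad\|\tilde\chi-1\|_\pi\le Y^b-1 .$$
In particular, $\|\chi\|\le Y^b$.

*Proof.* Consider colourings with $\delta_\pi=1$. If $a_j$ lies in the block of $v$, its factor is the constant $1-\eta_j$. Let $\lambda$ be the product of these constants.

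For each other block $B$ containing some $a_j$, choose $a_B\in B$. The factors with $a_j\in B$ multiply to $1-\eta_B\delta_{va_B}$, where
$$\eta_B=1-\prod_{j:\,a_j\in B}(1-\eta_j)\in[0,1].$$
Put $\tilde\chi=\prod_B(1-\eta_B\delta_{va_B})$, a product of at most $b$ factors.

Multiplying $\delta_\pi$ by $\delta_{va_B}$ for $k$ distinct such blocks $B$ raises the rank by exactly $k$. Expanding the product gives $\|\tilde\chi-1\|_\pi\le\sum_{k\ge1}\binom bk\tau^k=Y^b-1$. ∎

## 3. Proof of Theorem 2

### Graphs with boundary

Let $H$ be a finite loopless multigraph with edge weights $\theta_e\in[0,1]$. Suppose its vertex set is split into a set $U$ of *free* vertices and a set $S$ of *boundary* vertices. We call $H$ *admissible* if

- no edge joins two boundary vertices,
- any two free vertices are joined by at most one edge, and
- every free vertex has degree at most $\Delta$, counted with multiplicity.

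Boundary vertices may have any degree, and parallel edges between a free vertex and a boundary vertex are allowed. Define
$$W_H=\prod_{e=ab}(1-\theta_e\delta_{ab})\in\mathcal A(U\cup S),\qquad Z_H=\mathbb E_UW_H\in\mathcal A(S).$$
If $Z_H$ is invertible and $v\in U$, define
$$g_{H,v}=Z_H^{-1}\,\mathbb E_{U-v}W_H\in\mathcal A(S+v).$$
For large integer $q$, this is $q$ times the conditional probability that $v$ has colour $x_v$, given the boundary colours. By (1),
$$\mathbb E_v\,g_{H,v}=1. \tag{2}$$
Let $H+e$ be obtained by adding an edge $e$ of weight $\theta_e$ between $v\in U$ and $a\in S$. Then (1) also gives
$$Z_{H+e}=Z_H\,\mathbb E_v\bigl[(1-\theta_e\delta_{va})\,g_{H,v}\bigr]=Z_H\bigl(1-\theta_ez\,g_{H,v}|_{v=a}\bigr). \tag{3}$$

**Proposition 7.** Assume (C), and let $H$ be admissible. Then

(a) $Z_H$ is invertible;

(b) $\|g_{H,v}-1\|\le M-1$ for every free vertex $v$ of degree at most $\Delta-1$.

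*Proof.* We use induction on the number $N$ of free vertices, for all boundary sets and all weights simultaneously. If $N=0$, then $H$ has no edges and $Z_H=1$. Let $N\ge1$, and assume the proposition for fewer than $N$ free vertices.

We shall use that, for $\theta\in[0,1]$,
$$\Bigl|\frac{\theta z}{1-\theta z}\Bigr|\le s,\qquad\Bigl|\frac1{1-\theta z}\Bigr|\le1+s. \tag{4}$$

**Step 0: adding a star.** *Let $K$ be admissible with fewer than $N$ free vertices. Let $a$ be a boundary vertex, and let $w_1,\dots,w_k$ be distinct free vertices of degree at most $\Delta-1$. Form $K^+$ by adding edges $aw_j$ of weights $\theta_j\in[0,1]$. Then*
$$Z_{K^+}=Z_K\,F\,\prod_{j=1}^k(1-\theta_jz)\qquad\text{for some $F$ with }\ \|F-1\|\le X^k-1. \tag{5}$$

Add the edges one at a time, obtaining admissible graphs $K=K_0,K_1,\dots,K_k=K^+$. The vertex $w_j$ has degree at most $\Delta-1$ in $K_{j-1}$. By induction and Lemma 4, the function $h_j=g_{K_{j-1},w_j}|_{w_j=a}-1$ has norm at most $M-1$. By (3),
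$$Z_{K_j}=Z_{K_{j-1}}\,(1-\theta_jz)\Bigl(1-\frac{\theta_jz}{1-\theta_jz}\,h_j\Bigr).$$
By (4), the last factor is within distance $(M-1)s=X-1$ of $1$. Let $F$ be the product of these last factors over $j$. Expanding this product and using Lemma 3 gives (5).

**Step 1: the recursion.** Let $H$ be admissible with $N$ free vertices, and let $v$ be a free vertex of degree at most $\Delta-1$.

Let $w_1,\dots,w_n$ be the free neighbours of $v$, with edge weights $\theta_1,\dots,\theta_n$. Let the remaining edges at $v$ go to $a_1,\dots,a_b\in S$, with weights $\eta_1,\dots,\eta_b$. Thus $n+b\le\Delta-1$. Put
$$K=H-v,\qquad U'=U-v,\qquad p_i=\prod_{j\le i}(1-\theta_jz),\qquad \chi_i=\prod_{j\le i}(1-\eta_j\delta_{va_j}),\qquad\chi=\chi_b .$$
The numbers $p_i$ are nonzero, and $Z_K$ is invertible by induction. Each $w_j$ has degree at most $\Delta-1$ in $K$.

Adjoin $v$ to $K$ as an isolated boundary vertex and apply Step 0 with $a=v$. This gives $F\in\mathcal A(S+v)$ with
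$$\mathbb E_{U'}\Bigl[W_K\prod_{j=1}^n(1-\theta_j\delta_{vw_j})\Bigr]=p_nZ_KF,\qquad\|F-1\|\le X^n-1. \tag{6}$$
Multiplying by $\chi$ and then applying $\mathbb E_v$, we obtain
$$\mathbb E_{U'}W_H=p_nZ_K\,\chi F,\qquad Z_H=p_nZ_K\,D,\qquad\text{where } D=\mathbb E_v(\chi F). \tag{7}$$

**Step 2: the denominator.** *We claim that $\|D-1\|\le\varepsilon(n,b)$.*

Telescoping gives $\chi=1-\sum_{j=1}^b\eta_j\delta_{va_j}\chi_{j-1}$. By (1),
$$D=\mathbb E_vF-z\sum_{j=1}^b\eta_j\,(\chi_{j-1}F)|_{v=a_j}.$$
Lemmas 3, 4 and 6, together with $Y-1=\kappa/R$, yield
$$\|D-\mathbb E_vF\|\le\frac1R\sum_{j=1}^bY^{j-1}X^n=\frac{X^n(Y^b-1)}{\kappa}. \tag{8}$$

It remains to estimate $\mathbb E_vF$. The same telescoping gives
$$\mathbb E_v\prod_{j=1}^n(1-\theta_j\delta_{vw_j})=1-z\sum_{i=1}^n\theta_iQ_i,\qquad Q_i=\prod_{j<i}(1-\theta_j\delta_{w_iw_j}).$$
Apply $\mathbb E_v$ to the identity in (6), and interchange $\mathbb E_v$ and $\mathbb E_{U'}$. Since $W_K$ and $Z_K$ do not depend on $x_v$,
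$$p_nZ_K\,\mathbb E_vF=Z_K-z\sum_{i=1}^n\theta_i\,\mathbb E_{U'}(W_KQ_i). \tag{9}$$

Fix $i$. Form $L$ from $K$ by deleting the edges between $w_i$ and $S$ and declaring $w_i$ a boundary vertex. Then $L$ is admissible and has $N-2$ free vertices. We have $W_K=\chi'W_L$, where $\chi'\in\mathcal A(S+w_i)$ is the product of the factors of the deleted edges. Hence
$$\chi'Z_L=\mathbb E_{U'-w_i}W_K=Z_K\,g_{K,w_i}.$$

Multiplying $W_L$ by $Q_i$ amounts to adding edges from the boundary vertex $w_i$ to $w_1,\dots,w_{i-1}$. These are distinct free vertices of degree at most $\Delta-1$ in $L$. By Step 0 there is $F_i\in\mathcal A(S+w_i)$ with $\|F_i-1\|\le X^{i-1}-1$ and
$$\mathbb E_{U'-w_i}(W_KQ_i)=\chi'\,p_{i-1}Z_LF_i=p_{i-1}Z_K\,g_{K,w_i}F_i .$$
Now apply $\mathbb E_{w_i}$ and use the normalisation (2):
$$\mathbb E_{U'}(W_KQ_i)=p_{i-1}Z_K(1+\psi_i),\qquad \psi_i=\mathbb E_{w_i}\bigl[g_{K,w_i}(F_i-1)\bigr].$$
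By induction, $\|g_{K,w_i}\|\le M$. Lemmas 3 and 5 therefore give
$$\|\psi_i\|\le\frac M\kappa\,(X^{i-1}-1).$$

Substitute into (9), cancel $Z_K$, and use the identity $1-z\sum_i\theta_ip_{i-1}=p_n$. The result is
$$\mathbb E_vF-1=-\sum_{i=1}^n\frac{z\theta_ip_{i-1}}{p_n}\,\psi_i .$$
By (4), $|z\theta_ip_{i-1}/p_n|\le s(1+s)^{n-i}$. Hence
$$\|\mathbb E_vF-1\|\le\frac M\kappa\sum_{i=1}^ns(1+s)^{n-i}(X^{i-1}-1). \tag{10}$$
Adding (8) and (10) proves the claim.

**Step 3: proof of (b).** Write $\varepsilon=\varepsilon(n,b)$. Condition (C) says that
$$X^nY^b\le M(1-\varepsilon). \tag{11}$$
In particular $\varepsilon<1$. So $D$ is invertible and $\|D^{-1}\|\le1/(1-\varepsilon)$. By (7), $Z_H$ is invertible and $g_{H,v}=\chi FD^{-1}$.

Fix a partition $\pi$ of $S+v$, and take $\lambda$ and $\tilde\chi$ from Lemma 6. By Lemma 3,
$$\|\tilde\chi F-D\|_\pi\le\|\tilde\chi-1\|_\pi\|F\|+\|F-1\|+\|1-D\|\le X^nY^b-1+\varepsilon .$$
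Using Lemma 3 again, and then (11),
$$\|\tilde\chi FD^{-1}-1\|_\pi\le\frac{X^nY^b-1+\varepsilon}{1-\varepsilon}\le M-1 .$$
Since $\delta_\pi g_{H,v}=\lambda\,\delta_\pi\tilde\chi FD^{-1}$ and $M\ge2$,
$$\|g_{H,v}-1\|_\pi\le\lambda(M-1)+(1-\lambda)\le M-1 .$$
As $\pi$ was arbitrary, this proves (b). It also proves (a) for every admissible graph with $N$ free vertices, one of which has degree at most $\Delta-1$.

**Step 4: proof of (a) in general.** Let $H$ be any admissible graph with $N$ free vertices.

Suppose first that some edge $e$ joins a free vertex $v$ to a boundary vertex $a$. Step 3 applies to $H-e$ and $v$, so $Z_{H-e}$ is invertible and $\|g_{H-e,v}\|\le M$. By (3),
$$Z_H=Z_{H-e}\bigl(1-\theta_ez\,g_{H-e,v}|_{v=a}\bigr).$$
The last factor is within distance $M/R<1$ of $1$. So $Z_H$ is invertible.

Otherwise no edge meets $S$. Choose a free vertex $v$ and declare it a boundary vertex. The resulting graph $H'$ is admissible, so $Z_{H'}$ is invertible by induction. It depends on no variable other than $x_v$, so it lies in $\mathcal A(\{v\})=\mathbb C$ and is a nonzero constant. Then $Z_H=\mathbb E_vZ_{H'}$ is the same constant. This completes the induction. ∎

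*Proof of Theorem 2.* We may assume $V\ne\emptyset$. Choose $u\in V$ such that all other vertices have degree at most $\Delta$. With boundary $\{u\}$, the graph $G$ is admissible. By Proposition 7, $\mathbb E_{V-u}W_G$ is a nonzero constant, and so it equals $\mathbb E_VW_G$.

By definition, $\mathbb E_V\delta_\sigma=z^{\operatorname{rk}\sigma}$. Expanding the product $W_G$ therefore gives
$$0\ne\mathbb E_VW_G=\sum_{A\subseteq E}z^{|V|-k(A)}\prod_{e\in A}(-\theta_e)=q^{-|V|}P_G(q;\theta).\qquad∎$$

## 4. Proof of Theorem 1

### General $\Delta$

Take
$$R=1+\tfrac{14}5(\Delta-1),\qquad M=\tfrac{13}6,\qquad\kappa=\tfrac7{10}.$$
Then $R\ge3.8>M$ and $(\Delta-1)s=\frac5{14}$. We verify (C).

Let $n+b\le\Delta-1$, and put $t=ns\in[0,\frac5{14}]$. Since $\tau\le\kappa s$ and $bs\le\frac5{14}-t$, we have
$$X^n\le e^{7t/6},\qquad Y^b\le e^{1/4-7t/10}.$$
For $y\in[(i-1)s,is]$ we have $(1+s)^{n-i}\le e^{t-y}$ and $X^{i-1}\le e^{7y/6}$. Hence
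$$\sum_{i=1}^ns(1+s)^{n-i}(X^{i-1}-1)\le\int_0^te^{t-y}\bigl(e^{7y/6}-1\bigr)\,dy=6e^{7t/6}-7e^t+1 .$$
The remaining part of $\Lambda(n,b)$ is $X^n\bigl(Y^b/M+(Y^b-1)/\kappa\bigr)$, which is increasing in both $X^n$ and $Y^b\ge1$. Since $\frac1M+\frac1\kappa=\frac{172}{91}$ and $\frac M\kappa=\frac{65}{21}$, we get $\Lambda(n,b)\le\Phi(t)$, where
$$\begin{aligned}\Phi(t)&=e^{7t/6}\Bigl(\frac{172}{91}e^{1/4-7t/10}-\frac{10}7\Bigr)+\frac{65}{21}\bigl(6e^{7t/6}-7e^t+1\bigr)\\[2pt]
&=\frac{172}{91}\,e^{1/4+7t/15}+\frac{120}7\,e^{7t/6}-\frac{65}3\,e^t+\frac{65}{21}.\end{aligned}$$

For $t\ge0$ we have $\Phi''(t)\ge\frac{70}3e^{7t/6}-\frac{65}3e^t>0$. So $\Phi$ is convex, and it suffices to check the endpoints of $[0,\frac5{14}]$. The exponential series gives
$$e^{1/4}<1.2841,\qquad e^{5/12}<1.5169,\qquad e^{5/14}>1.42923 .$$
Therefore
$$\Phi(0)=\frac{172}{91}e^{1/4}-\frac{10}7<0.9986,\qquad
\Phi\bigl(\tfrac5{14}\bigr)=\frac{1732}{91}e^{5/12}-\frac{65}3e^{5/14}+\frac{65}{21}<0.9998 .$$
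Thus (C) holds, and Theorem 2 gives the general bound.

### The cases $\Delta=3,4,5$

Since $\Lambda(n,b)$ is increasing in $b$, it suffices to check (C) for $b=\Delta-1-n$. The table lists the parameters and the resulting values, rounded up.

| $\Delta$ | $R$ | $M$ | $\kappa$ | $X$ | $Y$ | $\Lambda(n,\Delta-1-n)$ for $n=0,\dots,\Delta-1$ |
|---|---|---|---|---|---|---|
| 3 | 5.1 | 2.5 | 0.9 | 56/41 | 20/17 | 0.981, 0.911, 0.995 |
| 4 | 8 | 2.4 | 0.88 | 1.2 | 1.11 | 0.988, 0.933, 0.924, 0.981 |
| 5 | 11 | 2.3 | 0.77 | 1.13 | 1.07 | 0.974, 0.933, 0.915, 0.928, 0.980 |

All values of $\Lambda$ are below $1$, so Theorem 2 applies. This completes the proof of Theorem 1. ∎
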